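\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{Large classical solutions and a critical threshold\\ for the hydrodynamic model for semiconductors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

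\begin{abstract}
The hydrodynamic model for semiconductors is studied with large data in the critical Besov space $B^{1+N/2}_{2,1}(\R^N)$, in every dimension, for every pressure law with $p'>0$ and for doping profiles of any size. If the relaxation time $\tau$ is small, all data of norm at most $\delta/\tau$ with prescribed density bounds give global classical solutions, which converge exponentially to the steady state. For initial velocities $v_0/\tau$ we find the threshold: the solutions are global with uniformly bounded density if and only if $\nabla v_0$ has no eigenvalue in $(-\infty,-1]$. For the $\gamma$-law with $\gamma>\max\{1,N/2\}$ and a dense set of $v_0$ violating this condition, the solution breaks down, and we compute its lifespan to leading order. The tools are uniformly local Littlewood--Paley estimates and the De Giorgi--Nash theorem.
\end{abstract}

\noindent\textbf{Keywords:} Euler--Poisson system; large data; exponential stability; critical threshold; blow-up.

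\noindent\textbf{AMS subject classification:} 35L65, 35Q35, 76X05, 35B44

\section{Introduction and Main Results}

The electrons in a small semiconductor device are often described as a charged gas which loses momentum in collisions with the crystal. When collisions are frequent, the gas should obey a drift-diffusion equation and stay smooth. Its equations of motion are hyperbolic, however, and may produce singularities. This paper asks how large the data can be before the second effect prevails. The unipolar hydrodynamic model is
\begin{equation}\label{EP}
\begin{cases}
n_t+\dv(nu)=0,\\
u_t+u\cdot\nabla u+\frac1n\nabla p(n)=E-\frac{u}{\tau},\\
E=\nabla\Phi,\qquad \dv E=n-b,
\end{cases}
\end{equation}
for $t\ge0$ and $x\in\R^N$, $N\ge1$. Here $n$, $u$ and $E$ are the electron density, the velocity and the electric field, and $\tau>0$ is the relaxation time. Put $\sigma=1+N/2$. We assume that the pressure $p$ and the doping profile $b(x)$ satisfy
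\[
p\in C^\infty(0,\infty),\quad p'>0,\qquad b-\bar n\in B^{\sigma-1}_{2,1},\quad \inf b>0
\]
for some constant $\bar n>0$. Initial data are called \emph{admissible} if
\[
(n_0-\bar n,u_0,E_0)\in B^\sigma_{2,1},\qquad \inf n_0>0,
\]
and $E_0$ is a gradient with $\dv E_0=n_0-b$. They generate a unique maximal classical solution, whose lifespan is denoted by $T^*$ (Proposition \ref{local}).

Small perturbations of equilibrium were treated in Sobolev spaces by Luo, Natalini and Xin \cite{LNX}, Hsiao, Markowich and Wang \cite{HMW} and Al\`\i\ \cite{A}, and for large doping profiles by Guo and Strauss \cite{GS}. Fang, Xu and Zhang \cite{FXZ} proved global existence and exponential decay for small data in $B^\sigma_{2,1}$, with $b\equiv\bar n$ and the $\gamma$-law. For estimates uniform in $\tau$ see Xu \cite{X} and, for damped Euler equations, Crin-Barat and Danchin \cite{CD}. Large data with small $\tau$ were studied in one dimension by Nishibata and Suzuki \cite{NS}, and for the isothermal Euler equations by Peng \cite{P}.

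The closest results appeared in 2026. Both assume the isothermal law, constant doping, and data in $H^k$ with an integer $k>\sigma$. Choi and Jung \cite{CJ} obtain large global solutions on the torus for $2\le N\le4$. Peng, Shou and Xu \cite{PSX} obtain them on $\R^N$ for $N\le5$, and leave open whether this restriction can be removed. For data of size $D$, their argument closes under the condition $\exp(C\exp(CD^2))D\tau\ll1$.

We remove the restrictions on the dimension, the pressure and the doping, work at critical regularity, and allow $D\sim1/\tau$. In fact the data need only vary slowly on the length scale $\tau$. With the dyadic blocks of Section 2, set $\|f\|_{\ul}=\sup_y\|f\|_{L^2(B(y,1))}$ and
\[
\sn f=\|\nabla^2S_0f\|_{\ul}+\sum_{q\ge0}2^{q\sigma}\|\Delta_qf\|_{\ul},\qquad \sn f_\tau=\sn{f(\tau\,\cdot)}.
\]
For $f\in B^\sigma_{2,1}$ we shall see that
\begin{equation}\label{emb}
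\sn f_\tau\le C\tau\|f\|_{B^\sigma_{2,1}},\qquad \sn f_\tau=o(\tau)\quad\text{as }\tau\to0 .
\end{equation}
Let $h(n)=\int_{\bar n}^np'(s)s^{-1}ds$ and $Q(n)=\int_{\bar n}^nh(s)\,ds$. The energy is
\[
\cE=\int\Big(\tfrac12n|u|^2+Q(n)+\tfrac12|E|^2\Big),
\]
and $\cE_0$ is its initial value. Finally, $(n_*,0,E_*)$ is the steady state of Lemma \ref{steady}, which is $(\bar n,0,0)$ if $b\equiv\bar n$, and $U=(n-n_*,u,E-E_*)$.

\begin{thm}\label{T1}
Let $0<m\le M$, and let $\cK$ be a compact set of real $N\times N$ matrices, none of which has an eigenvalue in $(-\infty,-1]$. There are $\delta,\mu,C>0$, depending only on $N,p,b,m,M$ and $\cK$, with the following property. If admissible data satisfy
\begin{gather}
m\le n_0(x)\le M,\qquad \tau\nabla u_0(x)\in\cK\qquad\text{for all }x,\label{H1}\\
\tau+\tau\|\nabla n_0\|_{L^\infty}+\sn{n_0}_\tau+\sn{u_0}_\tau\le\delta,\qquad \cE_0\le\exp(\tau^{-1/7}),\label{H2}
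\end{gather}
then $T^*=\infty$. For all $t\ge0$ we have $C^{-1}\le n\le C$, $\tau\|\nabla(n,u)\|_{L^\infty}\le C$, and
\begin{equation}\label{decay}
\|U(t)\|_{L^2}\le Ce^{-\mu\tau t}\|U(0)\|_{L^2},\qquad
\|U(t)\|_{B^\sigma_{2,1}}\le C_\tau e^{-\mu\tau t}\|U(0)\|_{B^\sigma_{2,1}},
\end{equation}
where $C_\tau$ depends in addition on $\tau$.
\end{thm}

Taking $\cK=\{|A|\le1/2\}$ and using \eqref{emb}, we obtain the following.

\begin{cor}\label{C1}
There is $\delta=\delta(N,p,b,m,M)>0$ such that the conclusions of Theorem \ref{T1} hold for admissible data whenever $\tau\le\delta$, $m\le n_0\le M$ and
\[
\|(n_0-\bar n,u_0,E_0)\|_{B^\sigma_{2,1}}\le\delta/\tau .
\]
In particular, every admissible datum gives a global, exponentially convergent solution once $\tau$ is small enough.
\end{cor}

\begin{rem}
The decay rate has the right order. For $b\equiv\bar n$, the linearized dispersion relation $z^2+z/\tau+\bar n+p'(\bar n)|\xi|^2=0$ has a root $z\sim-\bar n\tau$ at $\xi=0$. We do not claim that $C_\tau$ stays bounded as $\tau\to0$. The papers \cite{CJ,PSX} give such uniformity in their setting, and also a rate for the relaxation limit, which we do not study.
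\end{rem}

The spectral condition on $\cK$ is sharp. For a vector field $v_0\in B^\sigma_{2,1}$, let $\Lambda(v_0)\le0$ be the least real eigenvalue of the matrices in the compact set $\nabla v_0(\R^N)\cup\{0\}$.

\begin{thm}\label{T2}
Let $(n_0,v_0,E_0)$ be admissible and independent of $\tau$. Put $\Lambda=\Lambda(v_0)$, and solve \eqref{EP} with the data $(n_0,v_0/\tau,E_0)$.
\begin{enumerate}
\item[(i)] If $\Lambda>-1$, the conclusions of Theorem \ref{T1} hold for all small $\tau$.
\item[(ii)] If $\Lambda\le-1$, then $\sup_{t<T^*}\|n(t)\|_{L^\infty}\to\infty$ as $\tau\to0$.
\item[(iii)] Let $p(n)=p_0n^\gamma$ with $\gamma>\max\{1,N/2\}$, and let $b-\bar n$, $n_0-\bar n$, $v_0$, $E_0$ belong to $H^\infty$. Suppose that $\Lambda<-1$, and that $\Lambda$ is algebraically simple at every point where it is an eigenvalue of $\nabla v_0$. Then $T^*<\infty$ for all small $\tau$, and
\[
\lim_{\tau\to0}\frac{T^*}{\tau}=\log\frac{\Lambda}{\Lambda+1}.
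\]
\end{enumerate}
\end{thm}

\begin{rem}\label{Rdense}
No symmetry or irrotationality is assumed. The fields $v_0$ allowed in (iii) are dense in $\{\Lambda\le-1\}$ for the $B^\sigma_{2,1}$ norm (Section 6). Part (iii) covers the monatomic gas in $\R^3$, and shows that the order $1/\tau$ in Corollary \ref{C1} is optimal. We have not proved $T^*<\infty$ for the other pressure laws or when the simplicity assumption fails. In those cases we only have (ii).
\end{rem}

\begin{rem}
Critical thresholds for Euler--Poisson equations go back to Engelberg, Liu and Tadmor \cite{ELT}; see \cite{TW,BL} for pressure and for damping in one dimension. Spectral conditions on $\nabla u_0$ occur in \cite{Gr,LT}. Our proofs borrow uniformly local spaces from Kato \cite{K}, the compensating functional from \cite{SK}, and the splitting at frequency $1/\tau$ from \cite{CD}. The use of the parabolic maximum principle follows \cite{P,CJ,PSX}, and our effective density is a relative of the quantity $n-\tau\dv(nu)$ in \cite{CJ}. Deducing breakdown from finite propagation speed is an idea of Sideris \cite{S}.

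Unlike \cite{CJ,PSX}, we do not compare $n$ with one solution of the limit equation in a global Sobolev norm. We show that a mollified density solves a parabolic equation up to a small pointwise error, and use interior regularity to regain smallness of the gradient on each dyadic time interval.
\end{rem}

Section 2 collects the analytic tools. In Section 3 we rescale the system and derive the localized estimates. Section 4 follows the solution through the initial layer. Theorem \ref{T1} is proved in Section 5, and Theorem \ref{T2} in Section 6.

We write $B^s=B^s_{2,1}(\R^N)$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $D_t=\partial_t+u\cdot\nabla$. The notations $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$.

\section{Littlewood-Paley Analysis}

Fix a smooth radial $\chi$ which equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For every $q\in\mathbb Z$ put $S_q=\chi(2^{-q}D)$ and $\Delta_q=S_{q+1}-S_q$. Then $\|f\|_{B^s}=\|S_0f\|_2+\sum_{q\ge0}2^{qs}\|\Delta_qf\|_2$. For $s>0$ and smooth $\Gamma$ one has \cite[Chapter 2]{BCD}
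\begin{equation}\label{tame}
\begin{gathered}
\|fg\|_{B^s}\lesssim\|f\|_\infty\|g\|_{B^s}+\|g\|_\infty\|f\|_{B^s},\\
\|\Gamma(f)-\Gamma(0)\|_{B^s}\le C(\Gamma,\|f\|_\infty)\|f\|_{B^s}.
\end{gathered}
\end{equation}

Convolution with an $L^1$ kernel is bounded on $L^2_\ul$, so Bernstein's inequalities hold in this space. By Cauchy--Schwarz, $\|S_0f\|_\infty\lesssim\|S_0f\|_\ul$ and $\|\Delta_qf\|_\infty\lesssim2^{qN/2}\|\Delta_qf\|_\ul$ for $q\ge0$. Hence
\begin{equation}\label{osc}
\begin{gathered}
\|\nabla f-\nabla S_0f\|_\infty+\|\nabla^2S_0f\|_\infty\lesssim\sn f,\\
|\nabla f(x)-\nabla f(y)|\lesssim\sn f(1+|x-y|).
\end{gathered}
\end{equation}
The function $(\Delta_qf)(\tau\cdot)$ has frequency about $2^q\tau$. We estimate its second derivatives in $L^\infty$ when $2^q\tau\le1$, and use its $L^2$ norm otherwise. This gives
\[
\sn f_\tau\lesssim\tau\sum_{q\in\mathbb Z}\min\{1,2^q\tau\}\,2^{q\sigma}\|\Delta_qf\|_2 ,
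\]
which proves \eqref{emb}.

For $X=L^2$ or $L^2_\ul$, put $\{f\}_X=\sum_{j\ge-3}2^{j\sigma}\|\Delta_jf\|_X$. Then $\{f\}_{L^2}\lesssim\|f\|_{B^\sigma}$ and $\{f\}_{L^2_\ul}\lesssim\sn f$.

\begin{lem}\label{comm}
For $X=L^2$ or $L^2_\ul$,
\[
\sum_{q\ge0}2^{q\sigma}\|[w,\Delta_q]\nabla f\|_X\lesssim\|\nabla w\|_\infty\{f\}_X+\|\nabla f\|_\infty\{w\}_X .
\]
Moreover, $\|[w,\Delta_q]\nabla f\|_\infty\lesssim2^{-q}\|\nabla w\|_\infty\|\nabla f\|_\infty$ for all $q\in\mathbb Z$.
\end{lem}
\begin{proof}
If $\psi_q$ is the kernel of $\Delta_q$, then $|[w,\Delta_q]g|\le\|\nabla w\|_\infty(|z||\psi_q(z)|)*|g|$. This gives the second claim. For the first, split $w=S_{q-3}w+\sum_{j\ge q-3}\Delta_jw$. In the commutator with $S_{q-3}w$ we may replace $f$ by $\sum_{|j-q|\le2}\Delta_jf$ and use the kernel bound. For the other part we estimate the two terms of the commutator separately. Thus
\[
\|[w,\Delta_q]\nabla f\|_X\lesssim\|\nabla w\|_\infty\sum_{|j-q|\le2}\|\Delta_jf\|_X+\|\nabla f\|_\infty\sum_{j\ge q-3}\|\Delta_jw\|_X .
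\]
Multiply by $2^{q\sigma}$ and sum.
\end{proof}

\begin{lem}\label{compo}
For smooth $\Gamma$, $\ \sn{\Gamma(f)}\le C(\Gamma,\|f\|_\infty)(\|\nabla f\|_\infty+\sn f)$.
\end{lem}
\begin{proof}
We use Meyer's decomposition $\Gamma(f)=\Gamma(S_0f)+\sum_{j\ge0}m_j\Delta_jf$, where $m_j=\int_0^1\Gamma'(S_jf+\theta\Delta_jf)\,d\theta$. Every derivative of $\Gamma(S_0f)$ of positive order is $O(\|\nabla f\|_\infty)$. Also $\|\nabla^k(m_j\Delta_jf)\|_\ul\lesssim2^{jk}\|\Delta_jf\|_\ul$ for every $k\ge0$. Using $k=0$ and some $k>\sigma$, we get $\sn{m_j\Delta_jf}\lesssim2^{j\sigma}\|\Delta_jf\|_\ul$.
\end{proof}

\begin{lem}\label{conv}
Let $\psi$ be a Schwartz function, $u\in C^1$ with $\nabla u$ bounded, and $g$ bounded and continuous. Then
\[
|[u\cdot\nabla,\psi*]g(x)|\lesssim\|\nabla u\|_\infty\int\big(|\psi(z)|+|z||\nabla\psi(z)|\big)|g(x-z)-g(x)|\,dz .
\]
\end{lem}
\begin{proof}
After an integration by parts, the commutator equals
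\[
\int\big(\nabla\psi(z)\cdot(u(x)-u(x-z))+\psi(z)\dv u(x-z)\big)\big(g(x-z)-g(x)\big)dz.\qedhere
\]
\end{proof}

We also need a classical fact on parabolic equations.

\begin{lem}\label{DGN}
Let $\rho$ be a classical solution of $\rho_t+V\cdot\nabla\rho=\Delta p(\rho)+g$ in $[-\frac12,0]\times B(0,1)$, with $L^{-1}\le\rho\le L$ and $|V|+|g|\le L$. Then $|\nabla\rho(0,0)|\le C(N,p,L)$.
\end{lem}
\begin{proof}
The equation is uniformly parabolic and in divergence form. The De Giorgi--Nash theorem \cite[Chapter III, \S10]{LSU} gives an interior H\"older bound for $\rho$. So $P=p(\rho)$ solves $P_t-p'(\rho)\Delta P+V\cdot\nabla P=p'(\rho)g$, with a H\"older leading coefficient. The interior $W^{2,1}_s$ estimate with $s>N+2$ \cite[Chapter IV, \S10]{LSU} and the parabolic Sobolev embedding bound $\nabla P$.
\end{proof}

\section{Reformulation of the Original System}

The field satisfies $E_t=-\nabla\Delta^{-1}\dv(nu)$. Classical solutions therefore obey
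\begin{equation}\label{energy}
\frac{d\cE}{dt}=-\frac1\tau\int n|u|^2 .
\end{equation}

\begin{lem}\label{steady}
There is a steady state with $E_*=\nabla h(n_*)$, $\dv E_*=n_*-b$, $\inf b\le n_*\le\sup b$ and $n_*-\bar n\in B^{\sigma+1}$.
\end{lem}
\begin{proof}
Choose a smooth $\Gamma$ on $\R$ which equals $h^{-1}$ on $h([\inf b,\sup b])$, with $\Gamma'$ between two positive constants. Note that $\inf b\le\bar n\le\sup b$ and $\Gamma(0)=\bar n$. Minimizing a strictly convex functional gives a solution $\Phi_*\in H^1$ of $-\Delta\Phi_*+\Gamma(\Phi_*)=b$. Testing with $(\Phi_*-h(\sup b))_+$ and $(h(\inf b)-\Phi_*)_+$ shows that $n_*=\Gamma(\Phi_*)$ lies in $[\inf b,\sup b]$. Hence $\Phi_*=h(n_*)$. The regularity follows by iterating \eqref{tame} in $(1-\Delta)\Phi_*=\Phi_*-\Gamma(\Phi_*)+b$.
\end{proof}

We now take $\tau$ as the unit of time and length. From here to the end of the proof of Proposition \ref{global}, $n,u,b$ denote the functions $n(\tau t,\tau x)$, $u(\tau t,\tau x)$, $b(\tau x)$. Put
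\[
r=\log n,\qquad a=a(r)=p'(e^r),\qquad F(t,x)=\tau E(\tau t,\tau x).
\]
Then $F$ is a gradient, and \eqref{EP} becomes
\begin{equation}\label{R}
D_tr+\dv u=0,\qquad D_tu+u+a\nabla r=F,\qquad \dv F=\tau^2(n-b).
\end{equation}
The solution is measured by
\[
\cN=\|\nabla r\|_\infty+\sn r+\sn u,\qquad \cM=\cN+\|\nabla u\|_\infty .
\]
We assume $\tau\le1$ and $\cE_0\le\exp(\tau^{-1/7})$, and set $\lambda=\tau^{13/14}$. In the following lemmas $n$ takes its values in a compact interval $\cI\subset(0,\infty)$. Constants depend only on $N$, $p$, $\cI$ and the unscaled doping profile.

\begin{lem}\label{field}
If $\cN\le1$, then $\|\nabla F\|_\infty+\sn F\lesssim\lambda^2$.
\end{lem}
\begin{proof}
We have $F=\tau^2\nabla\Delta^{-1}(n-b)$. By Lemma \ref{compo} and the scale invariance of $\dot B^{N/2}_{2,1}$,
\[
\sum_{q\ge0}2^{q\sigma}\|\Delta_qF\|_\ul\lesssim\tau^2\sum_{q\ge0}2^{qN/2}\|\Delta_q(n-b)\|_\ul\lesssim\tau^2 .
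\]
Each block with $q<0$ satisfies $\|\nabla\Delta_qF\|_\infty\lesssim\tau^2$. By \eqref{energy}, $\|\nabla S_{-J}F\|_\infty\lesssim2^{-J\sigma}\tau^{1-N/2}\cE_0^{1/2}$, and this is at most $\tau^2$ for some $J\lesssim\tau^{-1/7}$. The total is $O(\tau^{2-1/7})=O(\lambda^2)$.
\end{proof}

\begin{lem}\label{block}
Suppose that $\|\nabla(r,u)\|_\infty\le\eps$ on $[t_1,t_2]$. Let $Z=(\zeta,v)\in C^1([t_1,t_2];L^2)$ have spectrum in $\{2^q\le|\xi|\le2^{q+2}\}$ and solve
\[
D_t\zeta+\dv v=f,\qquad D_tv+v+a\nabla\zeta=g .
\]
Put $\nu=\min\{1,4^q\}$. Let $X$ be $L^2$ or $L^2_\ul$ if $q\ge0$, and $L^\infty$ if $q<0$. There is $c_0>0$ such that, if $\eps\le c_0\nu$, then
\[
\|Z(t)\|_X\lesssim e^{-c_0\nu(t-t_1)}\|Z(t_1)\|_X+\int_{t_1}^te^{-c_0\nu(t-s)}\|(f,g)(s)\|_X\,ds .
\]
For $q\ge0$ and arbitrary $\eps$, this holds with $-c_0\nu$ replaced by $C(1+\eps)$.
\end{lem}
\begin{proof}
Let $y(t)$ be a particle path and $R=L\nu^{-1/2}$, with $L\ge1$ to be fixed. Let $\|\cdot\|$ be the $L^2$ norm with the weight
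\[
\phi=R^{-N}\big(1+R^{-2}|x-y(t)|^2\big)^{-N}.
\]
We have $|\nabla\phi|\lesssim\phi/R$ and $|D_t\phi|\le|u(x)-u(y)||\nabla\phi|\lesssim\eps\phi$. Also $\phi(x)\lesssim\phi(x')(1+|x-x'|/R)^{2N}$ and $R\ge2^{-q}$. So convolution with Schwartz kernels at the scale $2^{-q}$ is bounded for $\|\cdot\|$. Hence $\|\nabla\zeta\|\approx2^q\|\zeta\|$ and $\|\nabla v\|\lesssim2^q\|v\|$, uniformly in $L$.

Since $|D_ta|+|\nabla a|\lesssim\eps$, integration by parts gives
\begin{equation}\label{e1}
\frac d{dt}\int\phi(a\zeta^2+|v|^2)+2\|v\|^2\lesssim\eps\|Z\|^2+R^{-1}\|\zeta\|\|v\|+\|Z\|\|(f,g)\| .
\end{equation}
Next use $D_t\nabla\zeta=\nabla(f-\dv v)-(\nabla u)^\top\nabla\zeta$, and move the first gradient onto $\phi v$. For $\eps\le1$, Young's inequality yields
\begin{equation}\label{e2}
\frac d{dt}\int\phi\,v\cdot\nabla\zeta+c4^q\|\zeta\|^2\le C(1+4^q)\|v\|^2+C2^q\|Z\|\|(f,g)\| .
\end{equation}
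Add $\kappa(1+4^q)^{-1}$ times \eqref{e2} to \eqref{e1}. Choose first $\kappa$ small, then $L$ large, then $c_0$ small. We obtain a functional $\mathcal L\approx\|Z\|^2$ with
\[
\mathcal L'+2c_0\nu\mathcal L\le C\mathcal L^{1/2}\|(f,g)\|.
\]
Integrate this and take the supremum over all paths. For $q\ge0$, the supremum of $\|\cdot\|$ over $y$ is equivalent to $\|\cdot\|_\ul$. For $q<0$, we have $\|\cdot\|\lesssim\|\cdot\|_\infty$, while $|Z(y)|\lesssim\|Z\|$ by Cauchy--Schwarz against a reproducing kernel. For $X=L^2$ take $\phi=1$. The last assertion needs only \eqref{e1}.
\end{proof}

The pair $\Delta_q(r,u)$ solves the system of Lemma \ref{block} with
\[
f_q=[u\cdot\nabla,\Delta_q]r,\qquad g_q=[u\cdot\nabla,\Delta_q]u+[a,\Delta_q]\nabla r+\Delta_qF .
\]
If $\cN\le1$, Lemmas \ref{comm}, \ref{compo} and \ref{field} give
\begin{equation}\label{src}
\sum_{q\ge0}2^{q\sigma}\|(f_q,g_q)\|_\ul\lesssim\cM\cN+\lambda^2,\qquad
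\|(f_q,g_q)\|_\infty\lesssim2^{-q}(\cM^2+\lambda^2).
\end{equation}

\begin{lem}\label{low}
Let $\cN\le1$, $A=\nabla u$ and $\bar A=S_0A$. Then $|D_t\nabla S_0r|\lesssim(1+\|A\|_\infty)\cN$, and
\[
|D_t\nabla\bar A|+|D_t\bar A+\bar A+\bar A^2|\lesssim\mathcal R:=(1+\|A\|_\infty)\sn u+\sn r+\|\nabla r\|_\infty^2+\lambda^2 .
\]
\end{lem}
\begin{proof}
The first bound follows from $D_t\nabla S_0r=-\nabla S_0\dv u+[u\cdot\nabla,\nabla S_0]r$ and Lemma \ref{conv}. In the sense of distributions,
\begin{equation}\label{Aeq}
D_tA+A+A^2=\nabla F-\nabla(a\nabla r).
\end{equation}
By \eqref{osc}, the increments of $A$ and of $a\nabla r$ between $x$ and $x-z$ are at most $C(1+|z|)$ times $\sn u$ and $\sn r+\|\nabla r\|^2_\infty$ respectively. Convolve \eqref{Aeq} with a Schwartz function $\psi$. Since $\int\nabla\psi=0$, Lemmas \ref{conv} and \ref{field} give
\[
\Big|D_t(\psi*A)+\Big(\int\psi\Big)(A+A^2)\Big|\lesssim\mathcal R.
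\]
Take for $\psi$ the kernels of $\nabla S_0$ and $S_0$, and use $|A-\bar A|\lesssim\sn u$.
\end{proof}

\section{Local Existence and the Initial Layer}

We take the following standard result as known.

\begin{prop}\label{local}
Admissible data generate a unique maximal solution with $n>0$ and
\[
(n-\bar n,u,E)\in C([0,T^*);B^\sigma)\cap C^1([0,T^*);B^{\sigma-1}).
\]
If $T^*<\infty$, then $\|\nabla(n,u)\|_\infty+\|\log n\|_\infty$ is unbounded on $[0,T^*)$. If $b-\bar n$ and $(n_0-\bar n,u_0,E_0)$ belong to $H^\infty$, this regularity persists up to $T^*$.
\end{prop}

See \cite[Theorem 1.1]{FXZ} for existence with the $\gamma$-law, and \cite{XK} and \cite[Chapter 4]{BCD} for general symmetrizable systems and the continuation principle. Once the Poisson equation is replaced by $E_t=-\nabla\Delta^{-1}\dv(nu)$, the profile $b$ disappears from the system. The nonlocal operator is bounded on every $B^s$, so it enters that theory as a term of order zero.

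For bounded rescaled times, the solution follows the damped flow without pressure or field.

\begin{prop}\label{layer}
Let $t_0>0$ and $0<\eta<1$. Let $\cK$ be any compact set of matrices such that $\det(\Id+\theta A_0)>0$ for $A_0\in\cK$ and $0\le\theta\le1-e^{-t_0}$. If \eqref{H1} and \eqref{H2} hold with $\delta$ small enough, then the solution of \eqref{R} exists on $[0,t_0]$ and satisfies $\cN\le\eta$ there. Along each particle path $y(t)$,
\begin{equation}\label{lay}
|\nabla u-\dot JJ^{-1}|\le\eta,\qquad |r-r(0,y(0))+\log\det J|\le\eta,
\end{equation}
where $J(t)=\Id+(1-e^{-t})\nabla u(0,y(0))$.
\end{prop}
\begin{proof}
Consider a subinterval $[0,T]$ on which these three bounds hold with $1$ in place of $\eta$. There $r$ and $\cM$ are bounded in terms of $t_0,m,M,\cK$, on which the constants may now depend. Apply the last assertion of Lemma \ref{block}, with \eqref{src}, to the blocks $q\ge0$. Integrate the bounds of Lemma \ref{low} for $\nabla S_0r$ and $\nabla\bar A$ along particle paths. This gives
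\[
\cN(t)\lesssim\cN(0)+\int_0^t(\cN+\lambda^2)\,ds .
\]
By Lemma \ref{compo}, $\cN(0)\lesssim\delta$. Hence $\cN\lesssim\delta$ on $[0,T]$.

The matrix $A^\circ=\dot JJ^{-1}$ solves $\dot A^\circ+A^\circ+(A^\circ)^2=0$. By Lemma \ref{low}, $\bar A$ solves the same equation along the path, with errors $O(\delta)$ in the equation and in the initial value. Therefore $|\nabla u-A^\circ|\lesssim\delta$. Since $D_tr=-\operatorname{tr}\nabla u$ and $\operatorname{tr}A^\circ=\frac d{dt}\log\det J$, the second quantity in \eqref{lay} is also $O(\delta)$. For small $\delta$, continuity and Proposition \ref{local} finish the proof.
\end{proof}

\section{Global Existence and Exponential Stability}

Let $m,M,\cK$ be as in Theorem \ref{T1}. Then $\det(\Id+\theta A_0)$ lies between two positive constants for $A_0\in\cK$ and $0\le\theta\le1$. Choose $[m_1,M_1]\subset(0,\infty)$ containing the range of $b$ and all numbers $s/\det(\Id+\theta A_0)$ with $m\le s\le M$. Put
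\[
\ex(f)=\sup_x\operatorname{dist}(f(x),[m_1,M_1]),\qquad \omega(t)=\max\{t^{-1/2},\lambda\},
\]
and fix $\cI=[m_1/2,M_1+m_1/2]$.

\begin{prop}\label{global}
There is $K\ge2$ with the following property. For every sufficiently large $t_0$ there is $\delta>0$ such that, under \eqref{H1} and \eqref{H2}, the solution of \eqref{R} is global, $n$ takes its values in $\cI$, and
\[
\cM(t)\le C\quad(t\ge0),\qquad \cM(t)\le K\omega(t)\quad(t\ge t_0/4).
\]
\end{prop}

The proof rests on two lemmas. In both we assume, for a small constant $\eps_0$, that
\begin{equation}\label{ass}
n\in\cI\ \text{ and }\ \cM\le\eps\ \text{ on }[t_1,t_2],\qquad\lambda\le\eps\le\eps_0 .
\end{equation}
The first lemma says that, after a short wait, all of $\cM$ except $\|\nabla r\|_\infty$ becomes much smaller than $\eps$.

\begin{lem}\label{relax}
On $[t_1+2\eps^{-3/2},t_2]$ we have $\sn r+\sn u+\|\nabla u\|_\infty\lesssim\eps^{3/2}$.
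\end{lem}
\begin{proof}
Let $t\ge t_1+\eps^{-3/2}$. Lemma \ref{block} and \eqref{src} give
\[
\sum_{q\ge0}2^{q\sigma}\|\Delta_q(r,u)\|_\ul\lesssim\eps^2.
\]
Let $q_0$ be the least integer with $c_04^{q_0}\ge\eps$, so that $2^{q_0}\approx\eps^{1/2}$. For $q_0\le q<0$ the same two estimates give
\[
\|\Delta_q(r,u)\|_\infty\lesssim\exp(-\eps^{-1/2})\,2^{-q}\eps+2^{-3q}\eps^2\lesssim2^{-3q}\eps^2 .
\]
Therefore
\[
\|\nabla^2S_0(r,u)\|_\infty\lesssim2^{q_0}\eps+\sum_{q_0\le q<0}2^{-q}\eps^2\lesssim\eps^{3/2},
\]
and so $\sn r+\sn u\lesssim\eps^{3/2}$. Lemma \ref{low} now gives $D_t\bar A+\bar A=O(\eps^{3/2})$. After a further time $\eps^{-3/2}$ we have $\bar A=O(\eps^{3/2})$, and \eqref{osc} gives the same bound for $\nabla u$.
\end{proof}

\begin{lem}\label{eff}
On $[t_1+3\eps^{-3/2},t_2]$ there is a classical solution $\rho$ of
\begin{equation}\label{par}
\rho_t+V\cdot\nabla\rho=\Delta p(\rho)-\tau^2\rho(\rho-\tilde b)+g,
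\end{equation}
where $m_1\le\tilde b\le M_1$ and
\[
|g|\lesssim\eps^{13/6},\quad|\nabla V|\lesssim\lambda^2+\eps^3,\quad|\rho-n|\lesssim\eps^{2/3},\quad|\nabla\rho-\nabla n|\lesssim\eps^{7/6}.
\]
Moreover $\rho\to\bar n$ as $|x|\to\infty$, locally uniformly in time.
\end{lem}
\begin{proof}
Put $\ell=\eps^{-1/3}$. Let $G$ be convolution with $\ell^{-N}\psi(\cdot/\ell)$, where $\psi\in C_c^\infty(B(0,1))$ is nonnegative with integral one. Define
\[
W=G(r-\dv u),\qquad\rho=e^W,\qquad\tilde b=Gb .
\]
The behaviour of $\rho$ at infinity follows from Proposition \ref{local}. Let $t\ge t'=t_1+2\eps^{-3/2}$. By Lemma \ref{relax} and \eqref{osc}, for $|x-y|\le\ell$,
\begin{equation}\label{inc}
|r(x)-r(y)|\le\eps^{2/3},\qquad|\nabla r(x)-\nabla r(y)|\lesssim\eps^{7/6},\qquad|\nabla u|\lesssim\eps^{3/2}.
\end{equation}
Each derivative falling on the kernel gains a factor $\eps^{1/3}$. Hence
\begin{equation}\label{W}
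\begin{gathered}
W-r=O(\eps^{2/3}),\qquad\nabla W-\nabla r=O(\eps^{7/6}),\\
\Delta Gr=O(\eps^{3/2}),\qquad\Delta W-\Delta Gr=O(\eps^{13/6}).
\end{gathered}
\end{equation}
This proves the bounds on $\rho-n$ and its gradient.

\emph{Step 1: the diffusion.} The trace of \eqref{Aeq} and the first equation of \eqref{R} give
\[
D_t(r-\dv u)=\dv(a\nabla r)-\tau^2(n-b)+\operatorname{tr}(A^2).
\]
By Lemma \ref{conv} and \eqref{inc}, $[u\cdot\nabla,G](r-\dv u)=O(\eps^{3/2}\eps^{2/3})$. Since $\tau\le\eps$, we obtain
\[
D_tW=G\dv(a\nabla r)-\tau^2(\rho-\tilde b)+O(\eps^{13/6}).
\]
Fix $x$, put $a_0=a(r(x))$ and $\xi=\nabla r(x)$, and write
\[
a\nabla r=a_0\nabla r+(a-a_0)\xi+(a-a_0)(\nabla r-\xi).
\]
Apply $G\dv$ and evaluate at $x$. The first term gives $a_0\Delta Gr$. The second gives $G(\nabla a)\cdot\xi=a'(r(x))|\xi|^2+O(\eps^{13/6})$. The third is $O(\ell^{-1}\eps^{2/3}\eps^{7/6})=O(\eps^{13/6})$. In view of \eqref{W},
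\begin{equation}\label{DW}
D_tW=a(W)\Delta W+a'(W)|\nabla W|^2-\tau^2(\rho-\tilde b)+O(\eps^{13/6}).
\end{equation}

\emph{Step 2: Darcy's law.} Define $V$ by $D_tV+V=F$ and $V(t')=u(t')$. Then $D_t\nabla V+\nabla V+\nabla V\nabla u=\nabla F$. By Lemma \ref{field},
\[
|\nabla V|\lesssim e^{-(t-t')/2}\eps+\lambda^2.
\]
Put $z=u+\nabla Gh(n)=u+G(a\nabla r)$. By Lemma \ref{conv} and \eqref{inc},
\[
D_t\nabla Gh(n)=-\nabla G(a\dv u)+[u\cdot\nabla,\nabla G]h(n)=O(\ell^{-1}\eps^{3/2}).
\]
Also $G(a\nabla r)-a\nabla r=O(\eps^{7/6})$. Thus $D_t(z-V)+(z-V)=O(\eps^{7/6})$, with $z-V=O(\eps)$ at time $t'$. For $t\ge t'+\eps^{-3/2}$ we conclude that
\[
u=V-a(W)\nabla W+O(\eps^{7/6}).
\]
Insert this into $D_tW$ in \eqref{DW} and use $\nabla W=O(\eps)$. After multiplication by $\rho$ we obtain \eqref{par}, because $\Delta p(\rho)=\rho\big(a(W)\Delta W+(a+a')(W)|\nabla W|^2\big)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
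The constants are chosen in the order $K$, $t_0$, $\delta$. In Proposition \ref{layer} we have $|\dot JJ^{-1}|\lesssim e^{-t}$, uniformly in $t_0$. So for $t_0$ large and $\delta$ small, the solution exists on $[0,t_0]$, where $\cM\le C$ and $\ex(n)\le m_1/8$. Moreover $\cM\le\omega$ on $[t_0/4,t_0]$. Suppose that for some $T\in[t_0,T^*)$,
\begin{equation}\label{boot}
\ex(n)\le m_1/2,\qquad\cM\le K\omega\qquad\text{on }[t_0/4,T].
\end{equation}
We show that both bounds improve by a factor $2$. Continuity and Proposition \ref{local} then give the result.

Let $T_j=2^jt_0$, and let $j_*$ be the first index with $T_{j_*}\ge\lambda^{-2}$. Put $I_j=[T_j,T_{j+1}]$ for $j<j_*$, and $I_{j_*}=[T_{j_*},\infty)$. Set $\omega_j=\omega(T_j)$ and $\eps_j=2K\omega_j$. Then \eqref{ass} holds on $[T_j/4,T]$ with $\eps=\eps_j$, and $3\eps_j^{-3/2}\le3T_j^{3/4}\le T_j/4$. So Lemmas \ref{relax} and \ref{eff} apply on $[T_j/2,T]$. Let $\rho$ be the resulting function; it lies in $[m_1/4,M_1+m_1]$.

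\emph{The density.} If $\sup\rho>M_1$ or $\inf\rho<m_1$, that extremum is attained. Evaluating \eqref{par} there shows, in the sense of Dini derivatives, that
\[
\frac d{dt}\ex(\rho)\le-\frac{m_1}4\tau^2\ex(\rho)+C\eps_j^{13/6}
\]
whenever $\ex(\rho)>0$. Hence, for $t\in I_j$ with $t\le T$,
\[
\ex(n(t))\le\ex(n(T_j))+C\eps_j^{2/3}+C\eps_j^{13/6}\min\{t-T_j,\tau^{-2}\}.
\]
For $j<j_*$ the increment is at most $C_KT_j^{-1/12}$. For $j=j_*$ it is at most $C_K\tau^{1/84}$, since $\lambda^{13/6}=\tau^{2+1/84}$. Summing over $j$, we get
\[
\ex(n)\le m_1/8+C_K\big(t_0^{-1/12}+\tau^{1/84}\big)\le m_1/4 .
\]

\emph{The gradient.} Fix $t\in I_j$ with $t\le T$, and $x\in\R^N$. Put $R=1/\omega_j$, so that $R^2\le T_j$ and $R\lambda\le1$. Let $y(\cdot)$ be the integral curve of $V$ with $y(t)=x$. The function
\[
(s,z)\mapsto\rho\big(t+R^2s,\ y(t+R^2s)+Rz\big)
\]
solves an equation of the form in Lemma \ref{DGN} on $[-\frac12,0]\times B(0,1)$. Its drift is $O(R^2\lambda^2+R^2\eps_j^3)$ and its source is $O(R^2\tau^2+R^2\eps_j^{13/6})$. For $t_0$ large and $\delta$ small we have $R^2\eps_j^{13/6}=(2K)^{13/6}\omega_j^{1/6}\le1$ and $\eps_j^{7/6}\le\omega_j$. So Lemma \ref{DGN} gives $|\nabla\rho(t,x)|\le C\omega_j$ with $C$ \emph{independent of $K$}. By Lemmas \ref{relax} and \ref{eff},
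\[
\cM(t)\le C\omega_j+C\eps_j^{7/6}\le C_1\omega_j\le2C_1\omega(t),
\]
where $C_1\ge1$ is independent of $K$. The choice $K=4C_1$ improves \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only \eqref{decay} remains to be proved.

\emph{Decay in $L^2$.} We use the original variables, and put $\tilde E=E-E_*$. Since $\nabla Q'(n_*)=E_*$ and $\dv\tilde E=n-n_*$, the quantity
\[
\mathcal H=\int\Big(\tfrac12n|u|^2+Q(n)-Q(n_*)-Q'(n_*)(n-n_*)+\tfrac12|\tilde E|^2\Big)
\]
differs from $\cE$ by a constant. As $n\in\cI$, we have $\mathcal H\approx\|U\|_2^2$. The momentum equation reads
\[
u_t=\tilde E-\nabla(h(n)-h(n_*))-u/\tau-u\cdot\nabla u .
\]
Since $\|\nabla u\|_\infty\le C/\tau$ and $\|\tilde E_t\|_2\lesssim\|u\|_2$, it gives
\[
\frac d{dt}\int u\cdot\tilde E\ge\tfrac12\|\tilde E\|_2^2+c\|n-n_*\|_2^2-C\tau^{-2}\|u\|_2^2 .
\]
For a small fixed $\kappa$, the functional $\mathcal H-\kappa\tau\int u\cdot\tilde E$ is equivalent to $\|U\|_2^2$. By \eqref{energy}, its derivative is at most $-c\tau\|U\|_2^2$. This proves the first estimate in \eqref{decay}.

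\emph{Decay in $B^\sigma$.} We return to the variables of \eqref{R}, at the cost of constants $C_\tau$ in the norms. Put $r_*=\log n_*(\tau\cdot)$ and $F_*=a(r_*)\nabla r_*$. By scaling, $\|\nabla r_*\|_\infty+\{a(r_*)\}_{L^2}\lesssim\tau$. The pair $Z=(\zeta,u)$, with $\zeta=r-r_*$, solves
\begin{gather*}
D_t\zeta+\dv u=-u\cdot\nabla r_*,\\
D_tu+u+a(r)\nabla\zeta=F-F_*-(a(r)-a(r_*))\nabla r_* .
\end{gather*}
Let $Y=\|Z\|_{B^\sigma}$. For smooth $\Gamma$ and $0<s\le\sigma$, apply \eqref{tame} to $\zeta\int_0^1\Gamma'(r_*+\theta\zeta)\,d\theta$ to get
\begin{equation}\label{diff}
\|\Gamma(r)-\Gamma(r_*)\|_{B^s}\le C\|\zeta\|_{B^s}+C_\tau\|\zeta\|_\infty .
\end{equation}
In particular $\{a(r)\}_{L^2}\le CY+C_\tau\|\zeta\|_\infty+C\tau$.

Let $(f_q,g_q)$ be the sources in the equations for $\Delta_qZ$. We estimate the commutators by Lemma \ref{comm}, using $\|\nabla Z\|_\infty\lesssim\min\{\cM+\tau,Y\}$. We estimate the products with $\nabla r_*$ by \eqref{tame} and \eqref{diff}, and the field by $\dv(F-F_*)=\tau^2(e^r-e^{r_*})$ and \eqref{diff}. The result is
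\begin{align*}
\sum_{q\ge0}2^{q\sigma}\|(f_q,g_q)\|_2&\le C(\cM+\tau)Y+C_\tau\|Z\|_{B^{\sigma-1}}\\
&\le C(\cM+\tau)Y+C_\tau\|Z\|_2 ,
\end{align*}
where the last step is interpolation.

Apply Lemma \ref{block} with $X=L^2$. On $[0,t_0]$, Gronwall's inequality gives $Y\le C_\tau\|U(0)\|_{B^\sigma}$. For $t\ge t_0$,
\begin{align*}
Y(t)\le{}&Ce^{-c_0(t-t_0)}Y(t_0)+C\|Z(t)\|_2\\
&+\int_{t_0}^te^{-c_0(t-s)}\big(C(\cM+\tau)Y+C_\tau\|Z\|_2\big)ds .
\end{align*}
In the rescaled time, $\|Z(t)\|_2\le C_\tau e^{-\mu\tau^2t}\|U(0)\|_2$. We may take $t_0$ so large and $\delta$ so small that $\mu\tau^2\le c_0/2$ and $C(\cM+\tau)\le c_0/4$ for $t\ge t_0$. Then $e^{\mu\tau^2t}Y(t)\le C_\tau\|U(0)\|_{B^\sigma}$. Finally use \eqref{diff} and $\|\tilde E\|_{B^\sigma}\lesssim\|\tilde E\|_2+\|n-n_*\|_{B^{\sigma-1}}$.
\end{proof}

\section{The Critical Threshold}

Let $u_0=v_0/\tau$ and $\cK=\nabla v_0(\R^N)\cup\{0\}$. Then $\cE_0=O(\tau^{-2})$, and $\sn{u_0}_\tau\to0$ by \eqref{emb}. So \eqref{H1} and \eqref{H2} hold for any given $\delta$ once $\tau$ is small.

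\begin{proof}[Proof of Theorem \ref{T2} (i) and (ii)]
Part (i) is a case of Theorem \ref{T1}. Let $\Lambda\le-1$, and put $\theta_*=-1/\Lambda$ and $s_*=-\log(1-\theta_*)\in(0,\infty]$. Proposition \ref{layer} applies for every $t_0<s_*$. Hence
\begin{equation}\label{lower}
\liminf_{\tau\to0}T^*/\tau\ge s_* .
\end{equation}
Let $\Lambda$ be an eigenvalue of $\nabla v_0(x_*)$. By \eqref{lay},
\[
\liminf_{\tau\to0}\|n(\tau t_0)\|_\infty\ge\frac{n_0(x_*)}{\det(\Id+(1-e^{-t_0})\nabla v_0(x_*))} .
\]
The right side tends to infinity as $t_0\uparrow s_*$.
\end{proof}

For (iii) we show that a smooth solution must follow the free flow
\[
X_s(\xi)=\xi+(1-e^{-s})v_0(\xi)
\]
near every particle at which that flow is regular, whatever happens elsewhere. Since the field is nonlocal, the usual domain of dependence argument has to be replaced by a weighted one.

\begin{prop}\label{cone}
Let $p$, $b$ and the data be as in Theorem \ref{T2} (iii). Suppose that $\det\nabla X_s(x_1)>0$ for $0\le s\le s_1$, and that $T^*>\tau s_1$ along a sequence $\tau\to0$. Along this sequence,
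\[
\tau u\big(\tau s_1,X_{s_1}(x_1)\big)\to e^{-s_1}v_0(x_1).
\]
\end{prop}
\begin{proof}
Use the time $s=t/\tau$ and the original space variable. Following \cite{STW,FXZ}, we take the sound speed as an unknown. With $\kappa=(\gamma-1)/2$, put
\[
v=\tau u,\qquad\mathsf c=\tau\kappa^{-1}\sqrt{p'(n)},\qquad\varrho=\tau^2n,\qquad\Psi=\tau^2\Phi .
\]

\emph{Step 1: the potential.} We have $\Delta\Psi=\varrho-\tau^2b$. By \eqref{energy}, $\|\nabla\Psi\|_2\lesssim\tau$. Since $n^\gamma\lesssim Q(n)+1$, the $L^\gamma$ norm of $\varrho$ on any unit ball is $O(\tau^{2-2/\gamma})$. Fix $0<\beta<\min\{1,2-N/\gamma\}$. Interior $W^{2,\gamma}$ estimates and the Sobolev embedding give
\begin{equation}\label{hol}
|\Psi(s,x)-\Psi(s,x')|\le\eta|x-x'|^\beta\qquad(|x-x'|\le1),
\end{equation}
where $\eta=\eta(\tau)\to0$. We may assume $\eta\ge\tau$. This is the only place where $\gamma>N/2$ is used.

\emph{Step 2: the norm.} Choose $R$ small enough that $X_s$ is a diffeomorphism on $B(x_1,2R)$ for $0\le s\le s_1$. On its image, define $\bar v$ by $\bar v(s,X_s(\xi))=e^{-s}v_0(\xi)$. Then $\bar v$ is smooth and $\bar v_s+\bar v\cdot\nabla\bar v+\bar v=0$. Constants may depend on $R$, $s_1$ and the data, but not on $\tau$. With $w=v-\bar v$ and $Z=(\mathsf c,w)$,
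\begin{equation}\label{Zeq}
\begin{aligned}
\mathsf c_s+v\cdot\nabla\mathsf c+\kappa\mathsf c\dv w&=-\kappa\mathsf c\dv\bar v,\\
w_s+v\cdot\nabla w+\kappa\mathsf c\nabla\mathsf c&=-w-w\cdot\nabla\bar v+\nabla\Psi,\\
\varrho_s+v\cdot\nabla\varrho&=-\varrho\dv v .
\end{aligned}
\end{equation}
Let $\varsigma=R/(2s_1)$ and $d=d(s,\xi)=R-\varsigma s-|\xi-x_1|$. For $d>0$ put $\Omega=\Omega_{s,\xi}=X_s(B(\xi,d/2))$, and write $\|f\|_\Omega=d^{-N/2}\|f\|_{L^2(\Omega)}$. Let $k=2N+1$ and $\alpha=k-N/2-\beta>1$. Define
\[
\Theta(s)=\sup_{\xi:\,d>0}\Big(d^\alpha\|Z\|_{H^k(\Omega)}+d^{\alpha-1}\|\varrho\|_{H^{k-1}(\Omega)}\Big).
\]
As the solution is smooth, $\Theta$ is continuous on $[0,s_1]$. Also $\Theta(0)\lesssim\tau$. We claim that
\begin{equation}\label{chain}
\|\nabla^jZ\|_\Omega\lesssim\Theta d^{\min\{0,\beta-j\}}\ \ (j\le k),\qquad
\|\nabla^j\varrho\|_\Omega\lesssim\Theta d^{\min\{0,\beta-j\}}\ \ (j\le k-1).
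\end{equation}
At the top order this follows from the definition. To descend from $j$ to $j-1$, join $\xi$ radially to $x_1$ by a chain of overlapping sets $\Omega_i=\Omega_{s,\xi_i}$ whose sizes $d_i$ grow geometrically. At $x_1$ we have $d\ge R/2$. Poincar\'e's inequality gives
\[
\|\nabla^{j-1}Z\|_\Omega\lesssim\Theta+\sum_id_i\|\nabla^jZ\|_{\Omega_i}\lesssim\Theta\Big(1+\sum_id_i^{\beta-j+1}\Big),
\]
which is the claim for $j-1$. The argument for $\varrho$ is the same. By the Sobolev embedding, the bounds \eqref{chain} hold pointwise for $j\le k-N$ and $j\le k-1-N$ respectively. In particular $|Z|\lesssim\Theta$.

\emph{Step 3: the energy estimate.} In each of the following products one factor can be bounded pointwise, so that
\begin{align*}
\|\,|\nabla^iZ||\nabla^jZ|\,\|_\Omega&\lesssim\Theta^2d^{\beta-k-1}&&(i,j\ge1,\ i+j\le k+1),\\
\|\,|\nabla^iw||\nabla^j\varrho|\,\|_\Omega&\lesssim\Theta^2d^{\beta-k}&&(i\ge1,\ i+j\le k).
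\end{align*}
The set $\Omega'=X_s(B(\xi,3d/4))$ is covered by a bounded number of sets $\Omega_{s,\xi'}$ of comparable size. Interior elliptic estimates on $\Omega'$, with \eqref{hol} and \eqref{chain}, give for $1\le j\le k+1$
\begin{align*}
\|\nabla^j\Psi\|_\Omega&\lesssim d^{-k-1}\Big(\operatorname*{osc}_{\Omega'}\Psi+\sum_{i\le k-1}d^{i+2}\|\nabla^i(\varrho-\tau^2b)\|_{\Omega'}\Big)\\
&\lesssim\eta d^{\beta-k-1}+\Theta d^{\beta-k}.
\end{align*}

Now fix $\xi$. The boundary of $\Omega_{s,\xi}$ moves inward relative to $\bar v$ with a speed bounded below by a multiple of $\varsigma$. The system \eqref{Zeq} is symmetric, and its characteristic speeds relative to $\bar v$ are $O(|Z|)$. As long as $\Theta$ is below a small constant, the boundary terms in the energy identities therefore have the favourable sign. Differentiate the equations for $Z$ up to $k$ times and the equation for $\varrho$ up to $k-1$ times. The terms containing derivatives of $\bar v$ are linear and lose no derivative. The bounds above yield
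\begin{align*}
\frac d{ds}\|Z\|_{H^k(\Omega)}&\le C(\Theta^2+\eta)d^{-\alpha-1}+C\Theta d^{-\alpha},\\
\frac d{ds}\|\varrho\|_{H^{k-1}(\Omega)}&\le C\Theta^2d^{-\alpha}+C\Theta d^{1-\alpha}.
\end{align*}
Since $\partial_sd=-\varsigma$, we have $d(s,\xi)^\theta\int_0^sd(s',\xi)^{-\theta-1}ds'\le(\theta\varsigma)^{-1}$ for $\theta=\alpha$ and $\theta=\alpha-1$. Integrating in time and taking the supremum over $\xi$, we get
\[
\Theta(s)\lesssim\Theta(0)+\eta+\sup_{[0,s]}\Theta^2+\int_0^s\Theta\,ds' .
\]
Gronwall's inequality and continuity give $\Theta\lesssim\eta$ on $[0,s_1]$ for small $\tau$. Hence $w(s_1,X_{s_1}(x_1))\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (iii)]
Take $\theta\in(\theta_*,1)$ close to $\theta_*$, and let $s_1=-\log(1-\theta)$. Every matrix $\nabla v_0(x)$ has at most one eigenvalue in $(-\infty,-1/\theta]$, counted with multiplicity. Otherwise, letting $\theta\downarrow\theta_*$ and using the compactness of $\cK$, we would find a point where $\Lambda$ is a multiple eigenvalue. It follows that $\det\nabla X_{s_1}(x_*)<0$. It also follows that $\det\nabla X_{s_1}(x)>0$ implies $\det\nabla X_s(x)>0$ for all $s\le s_1$.

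The map $X_{s_1}$ is a bounded perturbation of the identity, so it has degree one. It is a local diffeomorphism near $x_*$. By Sard's theorem, some regular value $y$ has a preimage with negative Jacobian. Since the degree is one, $y$ also has two distinct preimages $x_1,x_2$ with positive Jacobian. From $x_1+\theta v_0(x_1)=x_2+\theta v_0(x_2)$ we get $v_0(x_1)\ne v_0(x_2)$.

Suppose that $T^*>\tau s_1$ along a sequence $\tau\to0$. By Proposition \ref{cone}, $\tau u(\tau s_1,y)$ converges both to $e^{-s_1}v_0(x_1)$ and to $e^{-s_1}v_0(x_2)$, which is impossible. Hence $T^*\le\tau s_1$ for all small $\tau$. Let $\theta\downarrow\theta_*$ and combine this with \eqref{lower}. The limit is $s_*=\log\frac\Lambda{\Lambda+1}$.
\end{proof}

It remains to justify the density statement in Remark \ref{Rdense}. Let $\Lambda=\Lambda(v_0)\le-1$, and let $\nabla v_0(x_*)\xi=\Lambda\xi$ with $|\xi|=1$. For a nonzero $\varphi\in C_c^\infty$, add to $v_0$ the field $\kappa\eps\varphi((x-x_*)/\eps)\xi$. Its $B^\sigma$ norm is $O(\kappa)$, uniformly for $\eps\le1$. The matrix $\nabla v_0(x_*)+\kappa\xi(\nabla\varphi)^\top$ has the same eigenvalues as $\nabla v_0(x_*)$, except that one copy of $\Lambda$ becomes $\Lambda+\kappa\xi\cdot\nabla\varphi$. Since $\min\xi\cdot\nabla\varphi<0$, for small $\eps$ the least real eigenvalue of the new field is below $-1$, and is simple wherever it is attained. This property is stable under small $C^1$ perturbations, so it survives mollification.

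\end{document}
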